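# Sandwiching Lines Between Two Plane Graphs: Simultaneous Geometric Embedding of Two Graphs Is ∃ℝ-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of placing a set of vertices in the plane so that two given graphs on these vertices are both drawn with straight edges and without self-crossings. The problem is NP-hard, but completeness for the existential theory of the reals (∃ℝ) was known only when dozens of graphs are given. We prove that it is ∃ℝ-complete for two graphs, even if both are triangulations. In the reduction, as in the VoroCrust meshing algorithm, an object is specified by pairs of seeds on its two sides and is recovered by a sandwiching argument. We line each pseudoline of an arrangement with seed pairs, and let the two graphs take turns covering them. In every simultaneous drawing, a straight segment then passes between the seeds of each pseudoline. The same construction shows that deciding whether a multigraph has geometric thickness at most $t$ is ∃ℝ-complete for every fixed $t\ge2$, improving on $t=30$. It also gives pairs of graphs that require a grid of doubly exponential size.

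## 1 Introduction

Drawing several graphs on one set of points is a basic task in graph drawing. It arises when a network changes over time, or when the edges of a dense network are distributed over layers. A *simultaneous geometric embedding* of graphs on a common vertex set is a placement of the vertices for which each graph is drawn with straight edges and no crossings [4]. Edges of different graphs may cross. If the division into layers is not prescribed, the least possible number of layers is the *geometric thickness* [6]. With one layer, both problems amount to planarity testing. With two layers, even a tree and a path may have no simultaneous geometric embedding [2].

We determine the complexity of simultaneous geometric embedding for two graphs, and that of geometric thickness two for multigraphs. Both problems are complete for ∃ℝ, the class of problems that reduce to solving polynomial inequalities over the reals [16]. In particular, neither is in NP unless NP = ∃ℝ.

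Estrella-Balderrama et al. [8] proved NP-hardness for two graphs and left membership in NP open. For an unbounded number of graphs, ∃ℝ-completeness follows from work of Kynčl [11] and of Cardinal and Kusters [5]. Schaefer [15] obtained it for 240 graphs. For geometric thickness, Durocher, Gethner and Mondal [7] proved NP-hardness with two layers. Förster et al. [9] proved ∃ℝ-completeness for multigraphs with 30 layers, and for the simultaneous embedding of 31 edge-disjoint graphs. These are the smallest numbers we are aware of. The reduction of [9] represents the segments of an arrangement by edges, so it needs enough layers to keep all crossing segments apart.

We avoid this cost by not drawing the lines at all. Our construction resembles the VoroCrust algorithm of Abdelkader et al. [1]. That algorithm places no Voronoi seeds on the surface it meshes. It places them in mirrored pairs on the two sides, at the corners of a union of overlapping balls, and proves that the resulting surface is sandwiched between upper and lower guides. We place seed pairs on the two sides of each pseudoline and trap a straight segment between upper and lower guide edges. Overlapping cells of two colors are loosely analogous to the overlapping balls. Every guide is short, so two colors suffice. We borrow some terminology from [1], but none of its theorems.

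Other ingredients also have precedents. Enclosing pseudolines in a rigid frame goes back to Bienstock [3]. McDiarmid and Müller [13] recover a line from two disks on its opposite sides. Shortest paths in a sleeve of polygons are classical [12]. What we add is the alternating cover, and the proof that it keeps the two drawings aligned although their common subgraph is disconnected.

### The construction in outline

1. Take a simple arrangement of pseudolines and thicken each pseudoline into a band.
2. Place seed pairs along each band, including the corners where two bands meet.
3. Color the pairs red and blue, alternating between crossings.
4. In each color, join successive pairs by an upper and a lower guide. These cover the seeds of the other color.
5. Complete both colors to triangulations that agree outside the bands.

Section 2 fixes terminology. Section 3 defines the two graphs and proves the sandwich theorem. Section 4 shows that they can be drawn simultaneously exactly when the arrangement is stretchable. Section 5 treats geometric thickness and grid size, and Section 6 lists what remains open. One routine verification is left to Appendix A.

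## 2 Preliminaries

### 2.1 Drawings and triangulations

A *drawing* places the vertices at distinct points and represents the edges by segments, with no vertex in the interior of an edge. It is *plane* if no two edges share an interior point. A multigraph has geometric thickness at most $t$ if it has a drawing whose edges can be divided into $t$ plane layers. Parallel edges coincide, so they must lie in different layers.

A simple plane graph on $N\ge4$ vertices has at most $3N-6$ edges. Equality holds exactly for *triangulations*, in which every face is a triangle. Each edge of a triangulation lies on two faces whose third vertices are distinct. By Whitney's theorem, any two embeddings of a triangulation in the sphere $\mathbb R^2\cup\{\infty\}$ differ by a homeomorphism of the sphere.

### 2.2 Arrangements

A *simple arrangement* consists of $n\ge3$ directed arcs in a closed disk, called *pseudolines*. Their endpoints are distinct points of the boundary circle, every two cross exactly once, and no three meet. The arrangement is *stretchable* if it is homeomorphic to an arrangement of chords.

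The order of the crossings along each pseudoline determines the arrangement up to homeomorphism. Indeed, for any three pseudolines the orders determine the signs of their three crossings up to a common reversal. Hence they determine all signs up to a reflection, and the orders and signs determine the plane map. To prove stretchability, it therefore suffices to find directed lines whose crossings are distinct and occur in the prescribed orders.

We use two published results.

- **Mnëv [14], Shor [17].** Deciding whether a simple arrangement is stretchable is ∃ℝ-complete.
- **Goodman, Pollack and Sturmfels [10], in dual form.** There is $\gamma>0$ such that, for all large $n$, some stretchable simple arrangement of $n$ pseudolines has the following property. Every realization by lines with integer coefficients has a coefficient of absolute value at least $2^{2^{\gamma n}}$.

### 2.3 Polygons

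A *diagonal* of a simple polygon is a segment between two vertices whose relative interior lies in the interior of the polygon. It cuts the polygon into two parts. A shortest path inside a simple polygon is polygonal and bends only at vertices [12]. Two arcs in a closed disk must meet if their endpoints alternate along its boundary.

## 3 Seed placement and line reconstruction

Fix a simple arrangement $\mathcal A$. We define a red graph $G_r$ and a blue graph $G_b$ through a picture with curved edges, which we call the *model*.

### 3.1 Seeds and rungs

Thicken each pseudoline into a narrow *band*, and call its left side *upper* and its right side *lower*. Two bands meet in a small square with four *corners*. The components of the disk outside the bands are the *inner islands*. The complement of the disk in the sphere is the *outer island*.

Along each band we place *seed pairs* $(u_0,l_0),\dots,(u_m,l_m)$, in this order, with $u_i$ on the upper side and $l_i$ on the lower side. There are three kinds of pairs.

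- The *terminal* pairs $0$ and $m$ lie on the boundary circle. They have both colors.
- At each crossing, the band has two *corner* pairs, where it enters and leaves the square. Thus the four corners are seeds of both bands. We color both corner pairs of one band red, and both corner pairs of the other band blue. The choice is arbitrary.
- All other pairs are *plain*. We put two of them between a terminal pair and the nearest corner pair, and two or three between successive crossings. The number and the colors are chosen so that, between crossings and towards each end, the colors alternate starting from the corner pair.

The edge $u_il_i$ is the *rung* of pair $i$, and it has the color or colors of that pair. Consecutive seeds on the boundary of an island are joined by a *rim edge*. The terminal rungs are rim edges of the outer island. Each island also receives a new vertex, its *hub*, which is joined to all seeds on its boundary. Rim edges and hub edges have both colors.

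An edge with both colors is *common*. Any other edge is *private*.

```
                 o----B----o
                 |         |
    u_i -------u_i+1--R--u_i+2------- u_i+3
     |           |         |            |
     R           B         B            R
     |           |         |            |
    l_i -------l_i+1--R--l_i+2------- l_i+3
                 |         |
                 o----B----o
```

*Figure 1. A crossing, with red (R) and blue (B) rungs. Unmarked edges are common. The red guides $u_iu_{i+3}$ and $l_il_{i+3}$, defined next, run inside the horizontal band.*

### 3.2 Cells and guides

Fix a color $c$. The rungs of color $c$ cut the union of the bands into *cells* of color $c$. Let $i<k$ be successive pairs of color $c$ on one band. There are four cases.

1. If $k=i+2$, they bound a *hexagon*. Its middle pair is plain and has the other color.
2. If $k=i+3$, they bound an *octagon*. Its middle pairs are corner pairs of the other color. Its sides $u_{i+1}u_{i+2}$ and $l_{i+1}l_{i+2}$ are rungs of color $c$ of the crossing band; see Figure 1.
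3. If $k=i+1$ and one of the pairs is terminal, they bound an *end quadrilateral*.
4. If $k=i+1$ and both are corner pairs, the square between them belongs to an octagon of the crossing band.

Inside each hexagon and octagon we add the *guides* $u_iu_k$ and $l_il_k$, in color $c$. A guide *covers* the seeds strictly between its endpoints on its side of the band. The quadrilateral $u_iu_kl_kl_i$ is the *core* of the cell.

Each remaining quadrilateral is split by a *brace* of color $c$:

- a core by $u_il_k$;
- the two quadrilaterals that the guides cut from an octagon by $u_iu_{i+2}$ and $l_il_{i+2}$;
- an end quadrilateral by $l_iu_{i+1}$.

Let $G_r$ and $G_b$ consist of all edges that have the color red or blue, respectively.

**Observation 1.** The graphs $G_r$ and $G_b$ are triangulations on the same $N=O(n^2)$ vertices, and they can be computed in polynomial time. Moreover:

1. every plain pair is the middle pair of a hexagon of the other color;
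2. every non-terminal seed of a band is covered by a guide of that band;
3. every face of $G_r$ or $G_b$ outside the islands has a private edge.

*Proof.* In each color, the cells and islands tile the sphere, and each of them has been triangulated. Every guide and brace has a plain endpoint and joins seeds that are not otherwise adjacent, so no edge is repeated and these edges are private. Statements 1 and 2 follow from the alternation of colors. For statement 3, every triangle in a cell has a guide or a brace as a side. ∎

### 3.3 Sandwiching a line between the guides

In this subsection we fix a simultaneous geometric embedding of $G_r$ and $G_b$. Each color, taken by itself, is drawn as in the model up to a homeomorphism of the sphere. The difficulty is that the two homeomorphisms could differ by a twist around some islands. We first show that this does not happen.

**Lemma 2 (Islands).** Each island occupies the same region in both drawings, and the point $\infty$ lies in an island. Hence every cell is drawn as a bounded simple polygon.

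*Proof.* A triangle at a hub is a face of both graphs, and its boundary is drawn as the same closed curve. In both drawings, the face is the side of this curve that contains no vertices. This proves the first claim.

The unbounded face of either drawing is bounded by a triangle that encloses all other vertices. This triangle is the boundary of the convex hull, so it is the same for both graphs. Its edges are therefore common, and it lies in an island by Observation 1(3). ∎

**Lemma 3 (Rungs stay in their hexagons).** The rung of a plain pair is a diagonal of the hexagon that has this pair in its middle.

*Proof.* Say that pair $i$ is blue, so the hexagon is red. It consists of its core $Q=u_{i-1}u_{i+1}l_{i+1}l_{i-1}$ and the two triangles $u_{i-1}u_iu_{i+1}$ and $l_{i-1}l_il_{i+1}$.

The upper triangle and the adjacent island together contain a neighborhood of $u_i$. The rung $u_il_i$ is a blue edge, so it enters no island and crosses no common edge. It therefore starts inside the upper triangle and leaves it through the upper guide, into $Q$. In the same way, it finally leaves $Q$ through the lower guide and ends inside the lower triangle.

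Suppose that the rung leaves $Q$ in between. It passes through no vertex, and it meets each side of $Q$ at most once. So it leaves through one of the two red rungs and returns through the other. By symmetry, we may assume that it crosses the sides of $Q$ at points $x_1,x_2,x_3,x_4$, in this order, with

$$x_1\in u_{i-1}u_{i+1},\qquad x_2\in u_{i+1}l_{i+1},\qquad x_3\in u_{i-1}l_{i-1},\qquad x_4\in l_{i-1}l_{i+1}.$$

All four sides of $Q$ cross the line through $u_i$ and $l_i$. Hence the opposite vertices $u_{i-1}$ and $l_{i+1}$ lie on the same side of that line. The paths $x_1u_{i-1}x_3$ and $x_2l_{i+1}x_4$ lie in one closed halfplane, and their endpoints alternate on its boundary. They must meet. But they are disjoint parts of the boundary of the simple polygon $Q$, a contradiction. ∎

Let $\Gamma$ be the graph formed by the common edges and the plain rungs of both colors. It is plane in the model. Its faces outside the islands are called *tiles*, and they are of two kinds. There is a quadrilateral between any two consecutive pairs that are plain or terminal. There is also a twelve-sided *junction* at each crossing, bounded by four plain rungs and eight rim edges, as in Figure 1. Different junctions are disjoint, because at least two plain pairs separate successive crossings.

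The *sleeve* of a pseudoline $A$ is the union of the closed tiles that $A$ passes through. In the model it is a closed disk that contains every cell of the band of $A$.

**Lemma 4 (Alignment).** The drawing of $\Gamma$ is plane and has the same faces as in the model. The sleeve of each pseudoline $A$ is drawn as a simple polygon, and every guide of $A$ is a diagonal of it.

*Proof.* Fix a color $c$. In the drawing of $G_c$, erase the guides and braces inside the hexagons, and insert the middle rung of each hexagon. By Lemma 3, the result is plane and agrees with the corresponding graph of the model up to a homeomorphism of the sphere. By Observation 1(1), it contains $\Gamma$. This proves the first claim.

The homeomorphism takes each cell of color $c$ to its drawing. By Lemma 2, it takes each tile to the bounded polygon enclosed by the boundary cycle of that tile. This polygon does not depend on $c$. Hence the sleeve of $A$ is a simple polygon that contains the drawn cells of $A$ of both colors. Each guide is a diagonal of its cell, and therefore of the sleeve. ∎

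A guide of $A$ cuts the sleeve into two parts. We say that a point is *behind* the guide if it lies in the part containing the covered seeds and is not on the guide itself.

**Theorem 5 (Sandwich).** The sleeve of every pseudoline $A$ contains a straight segment $s_A$ that joins a seed of its first pair to a seed of its last pair. This segment contains no point behind a guide of $A$.

*Proof.* Let $\pi$ be a shortest path from $u_0$ to $u_m$ in the sleeve. Neither endpoint is behind a guide. If $\pi$ contained a point behind a guide, it would meet that guide both before and after the point. Replacing this portion by a piece of the guide would give a strictly shorter path in the sleeve, by Lemma 4. So $\pi$ contains no such point.

Every vertex of the sleeve, other than the four terminal seeds, is behind a guide. For seeds of $A$ this is Observation 1(2). The other vertices are plain seeds of crossing bands. Along the boundary of the sleeve they lie between two corners, so they are behind a guide of the octagon of $A$ at that crossing.

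Thus $\pi$ can bend only at terminal seeds, and one of its edges joins the first pair to the last. ∎

## 4 Stretchability and hardness guarantees

We now compare drawings of the two graphs with realizations of $\mathcal A$.

**Lemma 6 (From drawings to lines).** In every simultaneous geometric embedding of $G_r$ and $G_b$, the lines supporting the segments $s_A$ realize $\mathcal A$.

*Proof.* Each plain rung of $A$ separates the two ends of its sleeve, so $s_A$ meets it. The intersection is a single point, since $s_A$ contains no plain seed. Hence $s_A$ passes through the tiles of the sleeve in order.

Consider the junction of two pseudolines $A$ and $B$. Inside it, a subsegment of $s_A$ joins the two plain rungs of $A$, and a subsegment of $s_B$ joins the two plain rungs of $B$. These four rungs alternate around the junction, so the subsegments meet.

They are not collinear. Otherwise one would contain an endpoint of the other, and so, say, $s_A$ would meet a plain rung of $B$. That rung lies behind a guide of $A$, contradicting Theorem 5.

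Thus every two of the lines cross at a single point, which lies in their junction. The junctions are disjoint and are visited in the prescribed orders. By Section 2.2, the lines realize $\mathcal A$. ∎

For the converse, we place the seeds on the boundaries of large disks.

**Lemma 7 (From lines to drawings).** If $\mathcal A$ is stretchable, then $G_r$ and $G_b$ have a simultaneous geometric embedding.

*Proof.* Realize $\mathcal A$ by chords of a disk $\Delta$, with the same orientation as the model. Extend each chord slightly at both ends. Take the two disks, mirror images in its line, whose intersection is a lens of width $\varepsilon$ with its tips at the ends of the extended chord. The part of this lens in $\Delta$ will be the band.

As $\varepsilon\to0$, the two arcs of the lens converge to the line, together with their tangents. For small $\varepsilon$, the bands therefore meet as in the model. Place the corner seeds where arcs of different lenses cross, and the terminal seeds where the arcs meet $\partial\Delta$. Place the plain pairs as mirror images on the two arcs, over distinct fixed points of the chord in the required order.

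The chords divide the convex hull of their endpoints into convex polygons, one for each inner island. Put each inner hub at a fixed interior point of its polygon.

We claim that, for small $\varepsilon$, every triangle other than those at the outer hub is nondegenerate and oriented as in the model.

- The vertices of a cell lie on the boundary of a single lens, in the same cyclic order as in the model. They are in strictly convex position, so the claim holds for all triangles in cells.
- The seeds around an inner island converge to distinct points on the boundary of its polygon. These points occur in the correct order and include all vertices of the polygon. Each triangle at the hub therefore has a nondegenerate, correctly oriented limit.

The terminal seeds form a convex polygon $C$ inscribed in $\Delta$. In either color, we now have a piecewise linear map from a triangulated disk to the plane. It preserves the orientation of every triangle and maps the boundary homeomorphically to $\partial C$. By the usual degree argument, each generic point of $C$ is covered exactly once, and the map is an embedding.

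It remains to place the outer hub. Choose an edge $pq$ of $C$ and a point $z$ that lies on the outer side of $pq$ and on the inner side of all other edges. Apply a projective transformation that sends to infinity a line strictly separating $z$ from $C$. Both drawings remain plane. The image of $z$ now lies on the inner side of $pq$ and on the outer side of every other edge. Put the outer hub there. It can be joined to all vertices of $C$ without crossings, and the unbounded face is the triangle it forms with $p$ and $q$. ∎

**Theorem 8.** Deciding whether two graphs on the same vertex set have a simultaneous geometric embedding is ∃ℝ-complete, even if both are triangulations. The same holds for every fixed number $k\ge2$ of graphs.

*Proof.* That a drawing is plane can be expressed by a Boolean combination of polynomially many inequalities in the coordinates. So the problem is in ∃ℝ. Observation 1 and Lemmas 6 and 7 give a polynomial-time reduction from stretchability of simple arrangements. For $k>2$, repeat one of the graphs. ∎

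## 5 Layer guarantees and output size

For geometric thickness, the division into layers is not given. We show that the braces force it. The following lemma is checked in Appendix A.

**Lemma 9 (Braces).** In the graph $G_r\cup G_b$, the endpoints of a brace have exactly two common neighbors. These are the other two vertices of the quadrilateral that the brace splits.

**Theorem 10.** For every fixed $t\ge2$, deciding whether a multigraph has geometric thickness at most $t$ is ∃ℝ-complete, even if no edge has multiplicity greater than $t$.

*Proof.* Membership in ∃ℝ follows as before, with additional variables for the layers. Let $H$ be the multigraph obtained by superimposing $t-1$ copies of $G_r$ and one copy of $G_b$. If $\mathcal A$ is stretchable, Lemma 7 draws $H$ in $t$ layers.

Conversely, suppose that $H$ is drawn in $t$ layers. It has $t(3N-6)$ edges, and each layer is a simple plane graph. So every layer is a triangulation on all $N$ vertices. Common edges have multiplicity $t$ and occur in every layer.

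If a layer contains a brace, it contains two triangles on that brace. By Lemma 9, it then contains all four sides of the braced quadrilateral. The private sides have the same color as the brace, and hence the same multiplicity. They therefore occur in exactly the same layers as the brace.

Every private edge is a brace or a side of a braced quadrilateral. Moreover, the braced quadrilaterals of one color are connected through shared private edges. Away from crossings, successive ones share a rung. At a crossing, the core of the octagon shares its rungs with the neighboring cores of its own band. It shares its guides with the two other quadrilaterals of the octagon, and these share corner rungs with cores of the crossing band. Since every two pseudolines cross, this connects them all.

Consequently, all private red edges occur in the same layers, and so do all private blue edges. Some layer thus contains $G_r$, and some layer contains $G_b$. The drawing is a simultaneous geometric embedding, and $\mathcal A$ is stretchable by Lemma 6. ∎

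The reconstructed lines pass through vertices of the drawing, so lower bounds on precision carry over.

**Corollary 11.** For infinitely many $N$, there are two triangulations on $N$ vertices that have a simultaneous geometric embedding, but for which every such embedding with integer coordinates has a coordinate of absolute value $2^{2^{\Omega(\sqrt N)}}$.

*Proof.* Apply the construction to the arrangements of Goodman, Pollack and Sturmfels from Section 2.2. Suppose that the coordinates are integers of absolute value at most $L$. By Theorem 5 and Lemma 6, the arrangement is realized by lines through pairs of vertices. These have integer coefficients of absolute value at most $2L^2$. Hence $2L^2\ge2^{2^{\gamma n}}$, while $N=O(n^2)$. ∎

## 6 Conclusions

Two plane graphs are enough to force a straight line through an arbitrarily long sequence of seed pairs, and to let many such lines cross. As a result, simultaneous geometric embedding and geometric thickness of multigraphs are ∃ℝ-complete as soon as there is more than one layer.

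Our proof relies on edges common to both graphs, since they confine each rung in Lemma 3. It therefore does not cover two edge-disjoint graphs, nor the geometric thickness of simple graphs. It would also be interesting to know whether the problem remains hard when one of the two graphs is a tree or a path, and whether $\sqrt N$ can be replaced by $N$ in Corollary 11.

## Appendix A. Brace analysis

*Proof of Lemma 9.* Consider a brace of the band of $A$. Its endpoints lie on opposite sides of some pseudoline, and they are not both terminal. So no hub is adjacent to both. At least one endpoint is plain, and every seed adjacent to a plain seed belongs to the same band. Hence all common neighbors are seeds of $A$.

Other bands contribute edges between seeds of $A$ only along the sides of the crossing squares. Thus the edges between upper and lower seeds of $A$ are its rungs, its core braces, and its two end braces $l_0u_1$ and $l_{m-1}u_m$. Each $u_i$ and each $l_k$ lies on at most one core brace of $A$. We check the three kinds of braces.

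*A core brace $u_il_k$.* An upper common neighbor is adjacent to $l_k$. So it is $u_k$, or it is $u_m$ with $k=m-1$. In the latter case $i=m-3$. But the only upper neighbors of $u_m$ on $A$ are $u_{m-1}$ and $u_{m-2}$, so this case does not occur.

Similarly, a lower common neighbor is $l_i$, or it is $l_0$ with $i=1$ and $k=3$. The latter is impossible, since the only lower neighbors of $l_0$ on $A$ are $l_1$ and $l_2$. So the common neighbors are $u_k$ and $l_i$.

*An end brace.* On $A$, the neighbors of $l_0$ are $u_0,u_1,l_1,l_2$, and those of $u_1$ are $u_0,u_2,u_3,l_0,l_1,l_3$. The common ones are $u_0$ and $l_1$. The brace $l_{m-1}u_m$ is handled in the same way, with the order of the pairs reversed and the two sides exchanged.

*A brace behind a guide of an octagon.* Let the corner pairs be $i+1$ and $i+2$. On $A$, the neighbors of $u_{i+2}$ are

$$u_i,\ u_{i+1},\ u_{i+3},\ u_{i+4},\ l_{i+2},\ l_{i+4}.$$

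Of these, $u_i$ is adjacent only to $u_{i+1}$ and $u_{i+3}$. On $A$, the neighbors of $l_{i+2}$ are

$$l_i,\ l_{i+1},\ l_{i+3},\ l_{i+4},\ u_{i+2}.$$

Of these, $l_i$ is adjacent only to $l_{i+1}$ and $l_{i+3}$. ∎
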